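\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Noether-Like Theorems without Differentiability]{Noether-Like Theorems for Causal Variational Principles without Differentiability Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathscr{F}}
\renewcommand{\H}{\mathscr{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Sact}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
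\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
It is proven that every symmetry of a minimizer of a causal variational principle, continuous or discrete, gives rise to an exactly conserved surface layer integral. The Lagrangian only needs to be measurable. For Lipschitz Lagrangians a conserved infinitesimal current is obtained, which agrees with the known current wherever the Lagrangian is differentiable. Counterexamples show that the known formula must be corrected at the kinks of the Lagrangian, and that in the infinitesimal law Lipschitz continuity cannot be replaced by any weaker modulus of continuity. The methods apply to minimizers of the causal action principle in every spin dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Results}
In a causal variational principle one minimizes the action $\iint \L(x,y)\,d\rho(x)\,d\rho(y)$ over measures~$\rho$ of given volume. Space-time~$M$ is the support of the minimizer. Finster and Kleiner~\cite{noether} showed that continuous symmetries of such a principle lead to conservation laws, which take the form of surface layer integrals. Their theorems assume that the function $\ell(x)=\int \L(x,y)\,d\rho(y)$ is continuously differentiable along the symmetry. This is a serious restriction, because the Lagrangian of a causal fermion system has kinks, and in~\cite[Section~5.3]{noether} the assumption is expected to fail for lattice regularizations. The later conservation laws for jets~\cite{jet, osi, dirac} are likewise stated for directions in which the relevant derivatives exist, and the recent calculus in~\cite{Lcalc} is set up for smooth Lagrangians. The nonlinear conservation law in~\cite[Appendix~A]{fock} involves no derivatives, but it requires a matching of correlation measures which a given symmetry need not satisfy.

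In this paper we prove a Noether-like theorem which requires no regularity. For a symmetry~$\Phi$ of a minimizer we set
\begin{align}
A(x,y) &:= \L(\Phi x,y)-\L(x,\Phi y)\,, \label{Adef}\\
K(x,y) &:= \L(\Phi x,y)+\L(x,\Phi y)-\L(x,y)-\L(\Phi x,\Phi y)\,. \label{Kdef}
\end{align}
The kernel~$A$ is the integrand considered in~\cite{noether}, whereas~$K$ is a second difference which detects the kinks. Our main result (Theorem~\ref{thmexact}) states that there is an anti-symmetric function~$\theta$ with~$|\theta|\le 1$ such that
\beq \label{main}
\int_\Omega d\rho(x)\int_{M\setminus\Omega}d\rho(y)\,\Big(A(x,y)+\theta(x,y)\,K(x,y)_+\Big)=0\,,
\eeq
where~$t_+:=\max(t,0)$. In finite volume and for bounded~$\L$, this holds simultaneously for all measurable~$\Omega\subset M$. In infinite volume, it holds for all~$\Omega$ of finite volume which satisfy a natural integrability condition.

Section~\ref{secprelim} recalls the known theorems and provides our main tool, a circulation lemma. In Section~\ref{secnoether} we prove~\eqref{main}, extend it to arbitrary variations (Theorem~\ref{thmbalance}) and pass to the infinitesimal limit (Theorem~\ref{thminf}). For Lipschitz Lagrangians, which form the setting of~\cite[Section~3]{noether}, we obtain a bounded conserved current without any assumption on~$\ell$ (Corollary~\ref{corlip}).

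Section~\ref{seccfs} is devoted to causal fermion systems. For every minimizer of the causal action principle on a finite-dimensional Hilbert space, we construct one operator-valued current which describes all unitary symmetries at once (Theorem~\ref{thmJ}). We also prove an exact law in the presence of the boundedness constraint (Theorem~\ref{thmconstraint}). In spin dimension one, the current is computed in Section~\ref{secspinone}.

The examples in Section~\ref{secsharp} show that the results are sharp. Neither can the correction term in~\eqref{main} be dropped, nor can the bound on~$\theta$ be improved. The infinitesimal law fails for every modulus of continuity weaker than Lipschitz. Moreover, once differentiability is given up, neither the Euler-Lagrange equations nor the weakened notion of symmetry used in~\cite{noether} are sufficient. Section~\ref{secoutlook} states what remains open.

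Our proof of~\eqref{main} combines two known ideas. Cutting a region out of a minimizer and gluing in a piece of another measure gives an inequality for surface layer integrals; this is due to Finster and Kamran~\cite[Section~3]{quasilocal}. We observe that, for a symmetry, this inequality is the cut condition of Hoffman's circulation theorem~\cite{hoffman}, which was extended to measurable spaces by Lov\'asz~\cite{lovasz}. The conserved current is the resulting circulation. Anti-symmetric selections of subgradients, similar to those in Section~\ref{seccfs}, appear in the work of Carrillo, Lisini and Mainini~\cite{clm} on gradient flows for non-smooth interaction potentials.

\section{Preliminaries} \label{secprelim}
\subsection{The Known Noether-Like Theorems}
By the {\em compact setting} we mean that~$\F$ is a compact smooth manifold, that~$\L:\F\times\F\to[0,\infty)$ is symmetric and Lipschitz continuous, and that~$\rho$ minimizes
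\[ \Sact(\rho)=\iint \L(x,y)\,d\rho(x)\,d\rho(y) \]
among the Borel probability measures on~$\F$. The Euler-Lagrange (EL) equations then say that~$\ell$ attains its minimum at every point of~$M:=\supp\rho$.

Let~$\Phi_\tau:M\to\F$ be a family of mappings with~$\Phi_0=\mathrm{id}$ and
\beq \label{weaksymm}
\L(x,\Phi_\tau y)=\L(\Phi_{-\tau}x,y)\qquad\text{for all } x,y\in M\,.
\eeq
Suppose that~$\ell(\Phi_\tau x)$ and~$\partial_\tau\ell(\Phi_\tau x)$ exist and are continuous in~$(\tau,x)$. Then~\cite[Theorem~3.3]{noether} states that, for compact~$\Omega\subset M$,
\beq \label{FKlaw}
\frac{d}{d\tau}\int_\Omega d\rho(x)\int_{M\setminus\Omega}d\rho(y)\,\Big(\L(\Phi_\tau x,y)-\L(x,\Phi_\tau y)\Big)\Big|_{\tau=0}=0\,.
\eeq
Under the same differentiability assumption, \eqref{FKlaw} also holds for symmetries of the measure and for generalized integrated symmetries~\cite[Theorems~3.5 and~3.8]{noether}. The condition~\eqref{weaksymm} was introduced as a weakening of the invariance of~$\L$ under a flow on~$\F$.

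\subsection{Minimizers and Their Symmetries}
Unless stated otherwise, $\F$ is from now on any measurable space, and~$\L:\F\times\F\to[0,\infty)$ is symmetric and measurable. Given a $\sigma$-finite measure~$\rho$, we let~$M$ be a measurable set whose complement is a null set (in a topological setting, the support). The following definition adapts the variations of finite volume of~\cite[Section~2.1]{jet}. In the compact setting it gives the usual notion.

\begin{Def} \label{defmin}
A $\sigma$-finite measure~$\rho$ is a {\bf minimizer} if~$\ell$ is finite on~$\F$ and
\beq \label{mindef}
2\int \ell\,d\mu+\iint\L(x,y)\,d\mu(x)\,d\mu(y)\ge 0
\eeq
for every finite signed measure~$\mu$ with~$\mu(\F)=0$ and~$\rho+\mu\ge0$ for which these integrals converge absolutely.
\end{Def}

For a measurable mapping~$\Phi:M\to\F$ we set
\[ \tilde\rho:=\Phi_*\rho\,,\qquad \tilde\ell(x):=\int\L(x,y)\,d\tilde\rho(y)\,,\qquad \Delta(x,y):=\L(\Phi x,\Phi y)-\L(x,y)\,. \]

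\begin{Def} \label{defsymm}
The mapping~$\Phi$ is a {\bf symmetry of the minimizer}~$\rho$ if~$\tilde\rho$ is also a minimizer and~$\tilde\ell(\Phi x)=\ell(x)$ for almost all~$x\in M$.
\end{Def}

\begin{Lemma} \label{lemmasymm}
Each of the following conditions implies that~$\Phi$ is a symmetry of the minimizer~$\rho$.
\begin{itemize}
\item[(a)] $\Phi$ is a bijection of~$\F$, measurable together with its inverse, and~$\L(\Phi x,\Phi y)=\L(x,y)$ for all~$x,y\in\F$.
\item[(b)] $\Phi_*\rho=\rho$.
\item[(c)] We are in the compact setting, and~$\Phi_*\rho$ is a minimizer.
\end{itemize}
\end{Lemma}
\begin{proof}
In case~(a) we have~$\tilde\ell=\ell\circ\Phi^{-1}$, and~\eqref{mindef} is carried over to~$\tilde\rho$ by~$\Phi$.

For the other cases, let~$E,E'$ be sets of finite positive measure on which~$\ell$ is bounded. Applying~\eqref{mindef} to~$\mu=t\,(\rho|_E/\rho(E)-\rho|_{E'}/\rho(E'))$ for small~$t$ of either sign, we see that the mean values of~$\ell$ over~$E$ and~$E'$ agree. Hence the function~$\ell$ of any minimizer is constant almost everywhere. This gives~(b). In case~(c), the constants for~$\rho$ and~$\tilde\rho$ are both equal to the minimal action.
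\end{proof}

\subsection{Surface Layer Integrals and Circulations}
For a function~$j$ on~$M\times M$ and a function~$\eta$ on~$M$ we write
\[ \I_\Omega(j):=\int_\Omega d\rho(x)\int_{M\setminus\Omega}d\rho(y)\,j(x,y)\,,\qquad \partial\eta(x,y):=\eta(x)-\eta(y)\,. \]
Double integrals without further specification are taken over~$M\times M$ with respect to~$\rho\otimes\rho$. If~$j$ is anti-symmetric and integrable on~$\Omega\times M$, then
\beq \label{gauss}
\I_\Omega(j)=\int_\Omega\int_M j=\frac12\iint j\,\partial\chi_\Omega\,.
\eeq
The next lemma is a variant of the circulation theorem~\cite{hoffman, lovasz}. We include a proof because we need it for infinite measures.

\begin{Lemma} \label{lemmaflow}
Let~$\mathfrak R$ be a family of measurable subsets of~$M$ which is closed under finite unions and under passing to measurable subsets. Let~$\phi:\mathfrak R\to\R$ be finitely additive. Let~$c\ge0$ be a symmetric measurable function on~$M\times M$ which is integrable on~$\Omega\times M$ for every~$\Omega\in\mathfrak R$.
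\begin{itemize}
\item[(i)] If~$\phi(\Omega)+\I_\Omega(c)\ge0$ on~$\mathfrak R$, then there is an anti-symmetric measurable function~$\theta$ with~$|\theta|\le1$ such that~$\phi(\Omega)+\I_\Omega(\theta c)\ge0$ on~$\mathfrak R$.
\item[(ii)] If~$|\phi(\Omega)|\le\I_\Omega(c)$ on~$\mathfrak R$, then there is such a~$\theta$ with~$\phi(\Omega)+\I_\Omega(\theta c)=0$ on~$\mathfrak R$.
\end{itemize}
\end{Lemma}
\begin{proof}
We extend~$\phi$ linearly to the span of the functions~$\chi_\Omega$ with~$\Omega\in\mathfrak R$. In case~(ii) let~$X$ be this span, and in case~(i) the cone of its non-negative elements. Using the level sets~$\{\eta>t\}$ for~$t\ge0$ and~$\{\eta<t\}$ for~$t\le0$, every~$\eta\in X$ can be written as a finite sum
\[ \eta=\sum_i a_i\,\chi_{\Omega_i}\qquad\text{with}\qquad \Omega_i\in\mathfrak R\,,\quad |\partial\eta|=\sum_i|a_i|\,|\partial\chi_{\Omega_i}|\,, \]
where~$a_i>0$ in case~(i). The hypothesis therefore gives~$\phi(\eta)+\frac12\|c\,\partial\eta\|_{L^1}\ge0$ on~$X$. It follows that
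\[ p(V):=\inf_{\eta\in X}\Big(\phi(\eta)+\frac12\,\|c\,\partial\eta+V\|_{L^1}\Big) \]
is a sublinear functional on~$L^1(\rho\otimes\rho)$ with~$|p(V)|\le\frac12\|V\|_{L^1}$. By the Hahn-Banach theorem and the duality of~$L^1$ and~$L^\infty$, there is~$\theta$ with~$|\theta|\le1$ and~$\frac12\iint\theta V\le p(V)$ for all~$V$. Since~$p(-c\,\partial\eta)\le\phi(\eta)$, we obtain
\[ \phi(\eta)+\frac12\iint\theta\,c\,\partial\eta\ge0\qquad\text{for all }\eta\in X\,. \]
The integral does not change if~$\theta$ is replaced by its anti-symmetric part. We finally choose~$\eta=\chi_\Omega$ in case~(i) and~$\eta=\pm\chi_\Omega$ in case~(ii), and apply~\eqref{gauss}.
\end{proof}

\section{Noether-Like Theorems for Causal Variational Principles} \label{secnoether}
\subsection{An Exact Conservation Law}
Let~$\Phi$ be a symmetry of the minimizer~$\rho$. We call a measurable set~$\Omega\subset M$ {\em admissible} if
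\[ \rho(\Omega)<\infty\qquad\text{and}\qquad \int_\Omega\big(\ell+\ell\circ\Phi+\tilde\ell+\tilde\ell\circ\Phi\big)\,d\rho<\infty\,. \]
Then all four terms in~\eqref{Kdef} are integrable on~$\Omega\times M$. The admissible sets satisfy the assumptions on~$\mathfrak R$ in Lemma~\ref{lemmaflow}, and countably many of them cover~$M$. In the compact setting, all Borel subsets of~$M$ are admissible.

\begin{Thm} {\bf (exact conservation law)} \label{thmexact}
Let~$\Phi$ be a symmetry of the minimizer~$\rho$, and let~$A$ and~$K$ be given by~\eqref{Adef} and~\eqref{Kdef}. Then there is an anti-symmetric measurable function~$\theta$ with~$|\theta|\le1$ such that the current
\beq \label{jdef}
j:=A+\theta\,K_+
\eeq
satisfies~$\I_\Omega(j)=0$ for every admissible~$\Omega$. Equivalently,
\[ \int_M j(x,y)\,d\rho(y)=0\qquad\text{for almost all } x\in M\,. \]
\end{Thm}

Before giving the proof, we explain the statement. The current is local, because it vanishes wherever the four terms in~\eqref{Kdef} vanish. It is equal to~$A$ wherever~$K\le0$. For a smooth Lagrangian and a smooth family~$\Phi_\tau$ with~$\Phi_0=\mathrm{id}$, the kernel~$A$ is of the order~$\tau$, whereas the correction is of the order~$\tau^2$.

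Next, let~$\Omega_0\subset\Omega_1$ be two sets, thought of as the pasts of two surfaces. Suppose that~$\Omega_1\setminus\Omega_0$ is admissible and that~$\I_{\Omega_0}(|j|)<\infty$. Then anti-symmetry gives
\[ \I_{\Omega_1}(j)-\I_{\Omega_0}(j)=\I_{\Omega_1\setminus\Omega_0}(j)=0\,, \]
so that the surface layer integral is the same for both surfaces.

\begin{proof}[Proof of Theorem~\ref{thmexact}]
Given an admissible set~$\Omega$, we follow~\cite[Section~3]{quasilocal} and vary by~$\mu:=\Phi_*(\rho|_\Omega)-\rho|_\Omega$. This measure has total mass zero, and both~$\rho+\mu$ and~$\tilde\rho-\mu$ are non-negative. All integrals below converge absolutely. We have
\[ \iint\L\,d\mu\,d\mu=-\int_\Omega\int_\Omega K\qquad\text{and}\qquad 2\,\big(\L(\Phi x,y)-\L(x,y)\big)=A+K+\Delta\,. \]
Using the anti-symmetry of~$A$, the inequality~\eqref{mindef} for~$\rho$ becomes
\beq \label{cut1}
0\le\I_\Omega(A+K)+\int_\Omega\int_M\Delta\,.
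\eeq
Similarly, $2\,(\L(x,\Phi y)-\L(\Phi x,\Phi y))=-A+K-\Delta$. Hence~\eqref{mindef} for the minimizer~$\tilde\rho$ and the variation~$-\mu$ becomes
\[ 0\le\I_\Omega(-A+K)-\int_\Omega\int_M\Delta\,. \]
The terms involving~$\Delta$ vanish, because~$\int_M\Delta(x,y)\,d\rho(y)=\tilde\ell(\Phi x)-\ell(x)=0$ almost everywhere. Therefore,
\[ |\I_\Omega(A)|\le\I_\Omega(K)\le\I_\Omega(K_+)\,. \]
By~\eqref{gauss}, the set function~$\phi(\Omega):=\I_\Omega(A)$ is additive. Lemma~\ref{lemmaflow}~(ii) with~$c=K_+$ now gives~$\theta$. The pointwise formulation follows from~\eqref{gauss}.
\end{proof}

\subsection{A Balance Law for Arbitrary Variations}
If~$\Phi$ is not a symmetry, the current has a source. The following result takes the place of the generalized integrated symmetries of~\cite[Section~3.3]{noether}.

\begin{Thm} \label{thmbalance}
In the compact setting, let~$\Phi:M\to\F$ be any Borel mapping. Then there is an anti-symmetric measurable function~$\theta$ with~$|\theta|\le1$ such that the current~\eqref{jdef} satisfies
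\[ 0\le\I_\Omega(j)+\int_\Omega\int_M\Delta\le\Sact(\Phi_*\rho)-\Sact(\rho)\qquad\text{for all Borel sets }\Omega\subset M\,. \]
\end{Thm}
\begin{proof}
The derivation of~\eqref{cut1} only used that~$\rho$ is a minimizer. We can thus apply Lemma~\ref{lemmaflow}~(i) with~$\phi(\Omega)=\int_\Omega\int_M(A+\Delta)$ and~$c=K_+$, which gives the lower bound. The expression in the middle is then a non-negative additive function of~$\Omega$. It is therefore bounded by its value at~$\Omega=M$, which is~$\iint\Delta=\Sact(\Phi_*\rho)-\Sact(\rho)$.
\end{proof}

\subsection{The Infinitesimal Conservation Law}
We now consider a family of measurable mappings~$\Phi_\tau$ and fix a sequence~$\tau_k\searrow0$. We denote the kernels corresponding to~$\Phi_{\tau_k}$ by~$A_k$, $K_k$ and~$\Delta_k$, and set
\[ \Lambda(x,y):=\sup_k\,\frac{|A_k(x,y)|+K_k(x,y)_+}{2\tau_k}\in[0,\infty]\,. \]

\begin{Thm} \label{thminf}
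Assume one of the following.
\begin{itemize}
\item[(a)] Every~$\Phi_{\tau_k}$ is a symmetry of the minimizer~$\rho$. In this case, let~$\mathfrak C$ be the family of sets which are admissible for every~$k$.
\item[(b)] We are in the compact setting, and~$\Sact((\Phi_{\tau_k})_*\rho)-\Sact(\rho)=o(\tau_k)$. In this case, let~$\mathfrak C$ be the family of Borel sets with~$\int_\Omega\int_M\Delta_k=o(\tau_k)$.
\end{itemize}
Then there is an anti-symmetric measurable function~$j$ with~$|j|\le\Lambda$ such that, almost everywhere on~$\{\Lambda<\infty\}$,
\beq \label{sandwich}
\liminf_{k\to\infty}\frac{A_k-(K_k)_+}{2\tau_k}\le j\le\limsup_{k\to\infty}\frac{A_k+(K_k)_+}{2\tau_k}\,,
\eeq
and such that~$\I_\Omega(j)=0$ for every~$\Omega\in\mathfrak C$ with~$\I_\Omega(\Lambda)<\infty$.
\end{Thm}
\begin{proof}
Let~$j_k$ be the currents of Theorem~\ref{thmexact} or Theorem~\ref{thmbalance}, respectively. In both cases, $\I_\Omega(j_k)=o(\tau_k)$ for all~$\Omega\in\mathfrak C$. On the symmetric set~$E:=\{0<\Lambda<\infty\}$, the functions~$u_k:=j_k/(2\tau_k\Lambda)$ are anti-symmetric and bounded by one. Let~$u$ be a weak-$*$ cluster point of this sequence in~$L^\infty(E,\rho\otimes\rho)$. We set~$j=\Lambda u$ on~$E$ and~$j=0$ elsewhere.

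Anti-symmetry and pointwise bounds define weak-$*$ closed sets. Hence~$j$ is anti-symmetric, and~$j\le\sup_{k\ge N}(A_k+(K_k)_+)/(2\tau_k)$ almost everywhere on~$E$ for every~$N$. Together with the analogous lower bound, this gives~\eqref{sandwich}.

If~$\I_\Omega(\Lambda)<\infty$, then~$\Lambda$ is finite almost everywhere on~$\Omega\times(M\setminus\Omega)$, and~$\Lambda\,\chi_{\Omega\times(M\setminus\Omega)}$ is in~$L^1(E)$. Testing with this function shows that~$\I_\Omega(j)$ is a cluster point of the sequence~$\I_\Omega(j_k)/(2\tau_k)$. For~$\Omega\in\mathfrak C$, this sequence tends to zero.
\end{proof}

Note that the condition on~$\Lambda$ only involves the surface layer. Singularities in the interior of~$\Omega$ do not affect the conservation law.

For a $C^1$-Lagrangian and a $C^1$-variation with~$\Phi_0=\mathrm{id}$, we have~$K_k=o(\tau_k)$, so that~$2j=\partial_\tau A|_{\tau=0}$. In case~(b), the condition on the action then follows from the EL equations, and~$\Omega\in\mathfrak C$ is the first order form of the condition in~\cite[Definition~3.7]{noether}. In this way we recover~\eqref{FKlaw}. For Lipschitz Lagrangians the result reads as follows.

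\begin{Corollary} {\bf (Lipschitz Lagrangians)} \label{corlip}
In the compact setting, let~$\Phi_\tau$ be symmetries of the minimizer with~$\mathrm{dist}(\Phi_\tau x,x)\le \mathrm{const}\cdot|\tau|$ on~$M$. Then the current~$j$ of Theorem~\ref{thminf} is bounded, and~$\I_\Omega(j)=0$ for all Borel sets~$\Omega\subset M$.

Suppose in particular that~$\Phi_\tau$ is a smooth flow on~$\F$ which leaves~$\L$ invariant. Then, at almost every pair~$(x,y)$ for which~$\tau\mapsto\L(\Phi_\tau x,y)$ has a right derivative~$D^+$ and a left derivative~$D^-$ at zero,
\beq \label{jlip}
j=\frac{D^++D^-}{2}+\theta\,\frac{(D^+-D^-)_+}{2}\qquad\text{with}\quad|\theta|\le1\,.
\eeq
Thus~$j=\partial_\tau\L(\Phi_\tau x,y)|_{\tau=0}$ almost everywhere on the set where this derivative exists.
\end{Corollary}
\begin{proof}
The function~$\Lambda$ is bounded because~$\L$ is Lipschitz continuous. In the case of a flow we set~$h(\tau):=\L(\Phi_\tau x,y)-\L(x,y)$. Then~$A_k=h(\tau_k)-h(-\tau_k)$ and~$K_k=h(\tau_k)+h(-\tau_k)$, and~\eqref{jlip} follows from~\eqref{sandwich}.
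\end{proof}

\section{The Setting of Causal Fermion Systems} \label{seccfs}
\subsection{Basic Definitions and the Reduced Action Principle}
Let~$\H$ be a separable complex Hilbert space and~$n\ge1$ the spin dimension. We let~$\F$ be the set of self-adjoint operators of finite rank having at most~$n$ positive and at most~$n$ negative eigenvalues, with the topology of the operator norm. For~$x,y\in\F$, let~$\lambda_1,\ldots,\lambda_{2n}$ be the non-zero eigenvalues of~$xy$, counted with algebraic multiplicities and filled up with zeros. We set
\[ \L^{(1)}(x,y):=\Big(\sum_{i=1}^{2n}|\lambda_i|\Big)^2\,,\qquad \L^{(0)}(x,y):=\sum_{i=1}^{2n}|\lambda_i|^2-\frac1{2n}\,\L^{(1)}(x,y)\,. \]
These functions are continuous, symmetric and invariant under simultaneous unitary conjugation of~$x$ and~$y$. They satisfy~$0\le\L^{(0)}\le\L^{(1)}\le4n^2\|x\|^2\|y\|^2$. We denote the corresponding actions by~$\Sact^{(a)}$ and the integrated Lagrangians by~$\ell^{(a)}$, where~$a\in\{0,1\}$.

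The {\em causal action principle} is to minimize~$\Sact^{(0)}$ for given values of~$\rho(\F)$ and~$\int\tr(x)\,d\rho$, under the boundedness constraint~$\T:=\Sact^{(1)}\le C$. One often works instead with the {\em reduced} principle (see~\cite[Section~2.3]{jet}). There one fixes the trace of the operators, chooses~$\kappa\ge0$ and takes
\[ \L_\kappa:=\L^{(0)}+\kappa\,\L^{(1)} \]
as the Lagrangian. This is a causal variational principle in the sense of Definition~\ref{defmin}, and every unitary conjugation satisfies condition~(a) of Lemma~\ref{lemmasymm}. We thus obtain the following counterpart of~\cite[Theorem~5.2]{noether}.

\begin{Corollary} \label{correduced}
Let~$\rho$ be a minimizer of the reduced principle, where~$n$ is arbitrary, and~$\dim\H$ and~$\rho(\F)$ may be infinite. Then Theorem~\ref{thmexact} applies to~$\Phi x=UxU^{-1}$ for every unitary operator~$U$. Theorem~\ref{thminf}~(a) applies to every family of unitary operators.
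\end{Corollary}

In the remainder of this section we treat the causal action principle with its constraints. We assume that~$\dim\H<\infty$ and~$\rho(\F)<\infty$, which is the setting in which minimizers are known to exist~\cite{continuum}. We need the fact that
\beq \label{moment}
\int\|x\|^2\,d\rho(x)<\infty
\eeq
(cf.~\cite[Lemma~2.12]{continuum}). To see this, note that the unit sphere of~$\F$ is compact and that~$\L^{(1)}(x,x)\ge1$ on it. Hence it is a finite union of Borel sets~$E_i$ with~$\L^{(1)}\ge\frac12$ on~$E_i\times E_i$. By homogeneity, the integral of~$\|x\|^2$ over the cone generated by~$E_i$ is at most~$\sqrt{2C}$.

\subsection{An Operator-Valued Current}
Let~$\g$ be the space of self-adjoint operators on~$\H$, with the scalar product~$\tr(vw)$ and the corresponding norm~$\|\cdot\|_2$. For~$v\in\g$ we set
\[ h^{(a)}_{xy}(v):=\L^{(a)}\big(e^{iv}xe^{-iv},y\big)-\L^{(a)}(x,y)\,,\qquad
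\Lambda(x,y):=\sup_{v\ne0}\frac{|h^{(0)}_{xy}(v)|+|h^{(1)}_{xy}(v)|}{\|v\|_2}\,. \]
Unitary invariance gives~$h^{(a)}_{yx}(v)=h^{(a)}_{xy}(-v)$. The function~$\Lambda$ is symmetric and lower semi-continuous. It may be infinite, since for~$n\ge2$ the Lagrangian is only known to be H\"older continuous~\cite{banach}.

If~$\Lambda(x,y)<\infty$, we define a sublinear function~$q^{(a)}_{xy}$ on~$\g$ as follows. If~$h^{(a)}_{xy}(v)=q(v)+o(\|v\|_2)$ with a sublinear function~$q$, we take~$q^{(a)}_{xy}:=q$. This is the case at points of differentiability and at convex kinks. Otherwise we take
\[ q^{(a)}_{xy}(v):=\|v\|_2\,\limsup_{w\to0}\frac{|h^{(a)}_{xy}(w)|}{\|w\|_2}\,. \]
The first case occurs if and only if~$h^{(a)}_{xy}(tv)/t$ converges uniformly on the unit ball to a convex function as~$t\searrow0$. By continuity this can be tested on countable sets, so that~$q^{(a)}_{xy}(v)$ is a Borel function of~$(x,y)$. In both cases,
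\beq \label{qprop}
h^{(a)}_{xy}(v)\le q^{(a)}_{xy}(v)+o(\|v\|_2)\,,\quad |q^{(a)}_{xy}(v)|\le\Lambda(x,y)\,\|v\|_2\,,\quad q^{(a)}_{yx}(v)=q^{(a)}_{xy}(-v)\,.
\eeq
Where~$\Lambda=\infty$ we set~$q^{(a)}_{xy}=0$, and we use the convention~$\infty\cdot0=0$.

\begin{Thm} {\bf (current conservation)} \label{thmJ}
Let~$\rho$ be any minimizer of the causal action principle. Then there are~$\kappa_0,\kappa_1\ge0$ with~$\kappa_0+\kappa_1=1$ and a Borel function~$J:M\times M\to\g$ with~$J(y,x)=-J(x,y)$ having the following properties.
\begin{itemize}
\item[(i)] The function~$\kappa_0\ell^{(0)}+\kappa_1\ell^{(1)}$ agrees almost everywhere with an affine function of~$\tr(x)$. If~$\T(\rho)<C$, then~$\kappa_1=0$.
\item[(ii)] For almost all~$(x,y)$,
\[ \tr\big(v\,J(x,y)\big)\le\kappa_0\,q^{(0)}_{xy}(v)+\kappa_1\,q^{(1)}_{xy}(v)\qquad\text{for all }v\in\g\,. \]
In particular, $\|J\|_2\le\Lambda$, and~$J(x,y)$ is the gradient of~$\kappa_0h^{(0)}_{xy}+\kappa_1h^{(1)}_{xy}$ at~$v=0$ whenever both functions~$h^{(a)}_{xy}$ are differentiable there.
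\item[(iii)] $\I_\Omega(J)=0$ for every Borel set~$\Omega\subset M$ with~$\I_\Omega(\Lambda)<\infty$.
\item[(iv)] There is a $\g$-valued function~$F(\Omega,\Omega')$ of two Borel subsets of~$M$ which is anti-symmetric and finitely additive in each argument, which equals~$\int_\Omega\int_{\Omega'}J$ whenever~$\int_\Omega\int_{\Omega'}\Lambda<\infty$, and which satisfies
\[ F(\Omega,M\setminus\Omega)=0\qquad\text{for all Borel sets }\Omega\subset M\,. \]
\end{itemize}
\end{Thm}
\begin{proof}
Consider the vector space of pairs~$(g,f)$ of the following kind. The function~$g:M\to\R$ is bounded and Borel, with~$\int g\,d\rho=\int g\,\tr(x)\,d\rho=0$. The function~$f:M\to\g$ is Borel, takes finitely many values and satisfies~$\iint\Lambda\,\|\partial f\|_2<\infty$. For small~$t>0$ we set
\[ G_t(x):=e^{itf(x)}\,x\,e^{-itf(x)}\,,\qquad\rho_t:=(G_t)_*\big((1+tg)\,\rho\big)\,. \]
These measures satisfy the volume and trace constraints.

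We write~$e^{-itf(y)}e^{itf(x)}=e^{iv_t}$ with~$v_t=t\,\partial f(x,y)+O(t^2)$, where~$v_t=0$ if~$\partial f(x,y)=0$. Since~$f$ takes finitely many values, $\|v_t\|_2\le2t\,\|\partial f\|_2$ for small~$t$, uniformly in~$x$ and~$y$. Unitary invariance yields
\[ \L^{(a)}(G_tx,G_ty)-\L^{(a)}(x,y)=h^{(a)}_{xy}(v_t)\,,\qquad |h^{(a)}_{xy}(v_t)|\le2t\,\Lambda\,\|\partial f\|_2\,. \]
By~\eqref{qprop} and Fatou's lemma,
\[ \limsup_{t\searrow0}\frac{\Sact^{(a)}(\rho_t)-\Sact^{(a)}(\rho)}{t}\le P^{(a)}(g,f):=2\int g\,\ell^{(a)}\,d\rho+\iint q^{(a)}_{xy}\big(\partial f(x,y)\big)\,. \]

The functionals~$P^{(0)}$ and~$P^{(1)}$ are sublinear. Since~$\rho$ is a minimizer, they are never both negative. If~$\T(\rho)<C$, then even~$P^{(0)}\ge0$, and we take~$(\kappa_0,\kappa_1)=(1,0)$. Otherwise we use the multiplier argument of John~\cite{john}. The set of~$(b_0,b_1)\in\R^2$ such that~$b_0>P^{(0)}(g,f)$ and~$b_1>P^{(1)}(g,f)$ for some~$(g,f)$ is convex, contains the open positive quadrant and does not contain the origin. Separating it from the origin gives~$\kappa_0,\kappa_1\ge0$ with sum one such that
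\beq \label{Ppos}
\kappa_0P^{(0)}+\kappa_1P^{(1)}\ge0\,.
\eeq
Choosing~$f=0$, we see that~$\kappa_0\ell^{(0)}+\kappa_1\ell^{(1)}$ is annihilated by every bounded function which annihilates~$1$ and~$\tr(x)$. This proves~(i).

We next set~$q:=\kappa_0q^{(0)}+\kappa_1q^{(1)}$ and consider the sublinear functional
\[ P(V):=\iint q_{xy}\big(V(x,y)\big) \]
on the $\g$-valued $L^1$-space of the $\sigma$-finite measure~$\Lambda\cdot(\rho\otimes\rho)$ on~$\{0<\Lambda<\infty\}$. It is bounded by the norm. By~\eqref{Ppos} with~$g=0$, it is non-negative on the subspace formed by the functions~$\partial f$. The Hahn-Banach theorem extends the zero functional on this subspace to a linear functional which is dominated by~$P$. This functional has the form~$V\mapsto\iint\tr(VJ)$ with~$\|J\|_2\le\Lambda$, where we set~$J=0$ outside~$\{0<\Lambda<\infty\}$. Thus
\beq \label{Jdiv}
\iint\tr(\partial f\,J)=0\qquad\text{for all }f\text{ as above}\,.
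\eeq
Testing with~$V=v\,\chi_E$, where~$\Lambda$ is bounded on~$E$ and~$v$ runs through a countable dense subset of~$\g$, gives the inequality in~(ii). In view of the last relation in~\eqref{qprop}, both this inequality and~\eqref{Jdiv} remain true if~$J$ is replaced by its anti-symmetric part. The remaining claims in~(ii) follow because a linear function which is dominated by another linear function is equal to it. Choosing~$f=v\,\chi_\Omega$ in~\eqref{Jdiv} proves~(iii).

For~(iv), let~$W$ be the real span of the characteristic functions of the Borel rectangles in~$M\times M$. Let~$W_1$ be the subspace of those~$w$ with~$\iint\Lambda\,|w|<\infty$. Let~$W_2$ be the subspace of all sums~$s+\partial\eta$ with~$s\in W$ symmetric and~$\eta$ a real simple function on~$M$. If~$w=s+\partial\eta\in W_1\cap W_2$, then its anti-symmetric part~$\partial\eta$ lies in~$W_1$, and~\eqref{Jdiv} gives~$\iint wJ=\iint\partial\eta\,J=0$. Hence there is a linear mapping~$\Gamma:W\to\g$ which is given by~$w\mapsto\iint wJ$ on~$W_1$ and vanishes on~$W_2$. We set~$F(\Omega,\Omega'):=\Gamma(\chi_{\Omega\times\Omega'})$. This function is anti-symmetric because~$\Gamma$ vanishes on symmetric functions. Moreover, $2\chi_{\Omega\times(M\setminus\Omega)}=|\partial\chi_\Omega|+\partial\chi_\Omega$ lies in~$W_2$. This proves~(iv).
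\end{proof}

In the following situations, the flux in~(iv) can be represented by a kernel. A further case will be treated in Section~\ref{secspinone}.

\begin{Corollary} \label{corall}
The current~$J$ is bounded and satisfies~$\I_\Omega(J)=0$ for all Borel sets~$\Omega\subset M$ in each of the following cases.
\begin{itemize}
\item[(a)] $M$ is finite, and~$J$ is suitably redefined on the pairs with~$\Lambda=\infty$.
\item[(b)] $M$ is compact, and for all~$x,y\in M$ the eigenvalues~$\lambda_1,\ldots,\lambda_{2n}$ are non-zero and no three of them coincide.
\end{itemize}
\end{Corollary}
\begin{proof}
In case~(a) we take~$J(x,y)=F(\{x\},\{y\})/(\rho(\{x\})\,\rho(\{y\}))$.

In case~(b), near any pair in~$M\times M$ the polynomial~$\prod_i(z-\lambda_i)$ splits into coprime factors of degree at most two. Their coefficients depend analytically on those of the polynomial, and hence are Lipschitz functions of~$(x,y)$. The roots~$z_\pm$ of a factor~$z^2-bz+e$ satisfy
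\[ |z_+|^2+|z_-|^2=\tfrac12\big(|b|^2+|b^2-4e|\big)\,,\qquad\big(|z_+|+|z_-|\big)^2=|z_+|^2+|z_-|^2+2|e|>0\,. \]
Therefore, $\L^{(0)}$ and~$\L^{(1)}$ are Lipschitz continuous near every pair in~$M\times M$. By compactness, $\Lambda$ is bounded on~$M\times M$, and Theorem~\ref{thmJ}~(iii) applies.
\end{proof}

\subsection{An Exact Law under the Boundedness Constraint}
We now assume that
\beq \label{regular}
\T(\rho)<C\quad\text{or}\quad\ell^{(1)}\text{ is not almost everywhere an affine function of }\tr(x)\,.
\eeq
This corresponds to the standing assumption in~\cite[Theorem~4.2]{noether} (see~\cite[Definition~3.12]{lagrange}). By Theorem~\ref{thmJ}~(i) it implies that~$\kappa_0>0$, and we set~$\kappa:=\kappa_1/\kappa_0$. For a unitary operator~$U$, we let~$A$ and~$K$ be the kernels~\eqref{Adef} and~\eqref{Kdef} for the Lagrangian~$\L_\kappa$ and~$\Phi x=UxU^{-1}$. Moreover, we set
\[ H^{(a)}(x,y):=\L^{(a)}(\Phi x,y)-\L^{(a)}(x,y)\,,\quad R(x,y):=\sum_{a=0}^1\big(|H^{(a)}(x,y)|+|H^{(a)}(y,x)|\big)\,. \]

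\begin{Thm} \label{thmconstraint}
Let~$\rho$ be a minimizer of the causal action principle which satisfies~\eqref{regular}. Then there are numbers~$\varepsilon(U)\ge0$, tending to zero as~$U$ tends to the identity, with the following property. For every~$U$ near the identity there is an anti-symmetric measurable function~$\theta$ with~$|\theta|\le1$ such that
\[ \I_\Omega\Big(A+\theta\,\big(K_++\varepsilon(U)\,R\big)\Big)=0\qquad\text{for all Borel sets }\Omega\subset M\,. \]
If~$\T(\rho)<C$, one can take~$\varepsilon(U)=0$.
\end{Thm}
\begin{proof}
By~\eqref{moment} and dominated convergence, $r_U:=\iint R$ tends to zero as~$U$ tends to the identity. Given~$\Omega$, we set~$r:=\I_\Omega(R)\le r_U$. Since~$\Delta=0$, we have~$2\,(H^{(0)}+\kappa H^{(1)})=A+K$. We claim that, for a suitable~$\varepsilon(U)$ independent of~$\Omega$,
\beq \label{cut3}
\I_\Omega(A+K)+\varepsilon(U)\,r\ge0\,.
\eeq

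If~$\T(\rho)<C$, then~$\kappa=0$, and the measure~$\Phi_*(\rho|_\Omega)+\rho|_{M\setminus\Omega}$ satisfies all constraints for small~$r_U$. Its action is~$\Sact^{(0)}(\rho)+2\,\I_\Omega(H^{(0)})$. This gives~\eqref{cut3} with~$\varepsilon(U)=0$.

In the other case, we choose a bounded function~$g$ with~$\int g\,d\rho=\int g\,\tr(x)\,d\rho=0$ and~$\int g\,\ell^{(1)}\,d\rho=1$. By Theorem~\ref{thmJ}~(i), $\int g\,\ell^{(0)}\,d\rho=-\kappa$. For~$|s|\,\|g\|_\infty\le1$, the measure
\[ \rho':=\Phi_*\big((1+sg)\,\rho|_\Omega\big)+(1+sg)\,\rho|_{M\setminus\Omega} \]
satisfies the volume and trace constraints. Expanding the actions, we find that
\[ \Big|\Sact^{(a)}(\rho')-\Sact^{(a)}(\rho)-2s\int g\,\ell^{(a)}\,d\rho-2\,\I_\Omega(H^{(a)})\Big|\le B\,\big(s^2+|s|\,r\big)\,, \]
with a constant~$B$ independent of~$s$, $\Omega$ and~$U$. We choose~$s:=-\I_\Omega(H^{(1)})-3Br^2$. For small~$r_U$ we have~$|s|\le2r$, so that the right side is at most~$6Br^2$. It follows that~$\T(\rho')\le\T(\rho)$. Minimality then gives
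\[ 0\le\Sact^{(0)}(\rho')-\Sact^{(0)}(\rho)\le2\,\I_\Omega\big(H^{(0)}+\kappa H^{(1)}\big)+6B\,(1+\kappa)\,r^2\,. \]
This is~\eqref{cut3} with~$\varepsilon(U)=6B\,(1+\kappa)\,r_U$.

Applying~\eqref{cut3} to both~$\Omega$ and~$M\setminus\Omega$, we obtain~$|\I_\Omega(A)|\le\I_\Omega(K_++\varepsilon(U)R)$. Lemma~\ref{lemmaflow}~(ii) concludes the proof.
\end{proof}

\section{Example: Current Conservation in Spin Dimension One} \label{secspinone}
For~$n=1$, the current of Theorem~\ref{thmJ} can be written down explicitly. We introduce the real polynomials
\[ \sigma:=\tr(xy)\,,\qquad\delta:=\tfrac12\big(\sigma^2-\tr((xy)^2)\big)\,,\qquad\D:=\tfrac12\,\sigma^2-2\delta \]
and the self-adjoint operators
\[ X:=i\,(xy-yx)\,,\qquad Y:=i\,\big((xy)^2-(yx)^2\big)\,. \]

\begin{Thm} \label{thmspinone}
Let~$n=1$, and let~$\rho$ be any minimizer of the causal action principle on a finite-dimensional Hilbert space. Then there is a symmetric measurable function~$\vartheta:M\times M\to[0,1]$, equal to one where~$\D>0$ and to zero where~$\D<0$, such that the current
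\[ J=(\kappa_0+2\kappa_1)\,\vartheta\,(2Y-\sigma X)+4\kappa_1\,(\sigma X-Y) \]
is integrable and satisfies~$\I_\Omega(J)=0$ for all Borel sets~$\Omega\subset M$.
\end{Thm}
\noindent
Thus the only new datum is a Lagrange multiplier~$\vartheta$ on the light cone~$\{\D=0\}$.

\begin{proof}
Every~$x\in\F$ can be written as~$\Psi_x^*\,s\,\Psi_x$ with~$\Psi_x:\H\to\C^2$ and~$s=\mathrm{diag}(1,-1)$. Hence~$\lambda_1$ and~$\lambda_2$ are the eigenvalues of~$sGsG^*$ with~$G=\Psi_x\Psi_y^*$. It follows that~$\lambda_1+\lambda_2=\sigma$ and~$\lambda_1\lambda_2=\delta=|\det G|^2\ge0$. The eigenvalues are therefore real and of the same sign if~$\D\ge0$, and they are complex conjugate if~$\D<0$. Consequently,
\[ \L^{(0)}=\D_+\qquad\text{and}\qquad\L^{(1)}=4\delta+2\,\D_+\,. \]
Since~$\D$ and~$\delta$ are homogeneous of degree two in each argument, we conclude that~$\Lambda\le\mathrm{const}\cdot\|x\|^2\|y\|^2$. This function is integrable by~\eqref{moment}, so that Theorem~\ref{thmJ}~(iii) applies to all Borel sets.

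Under the variation~$x\mapsto e^{iv}xe^{-iv}$, the gradients of~$\sigma$ and~$\tr((xy)^2)$ at~$v=0$ are~$X$ and~$2Y$. Thus the gradients of~$\delta$ and~$\D$ are~$\sigma X-Y$ and~$Z:=2Y-\sigma X$. We obtain
\[ q^{(0)}_{xy}(v)=\begin{cases}\tr(vZ)&\text{if }\D>0\\ \tr(vZ)_+&\text{if }\D=0\\ 0&\text{if }\D<0\,,\end{cases}\qquad
q^{(1)}_{xy}(v)=4\tr\big(v\,(\sigma X-Y)\big)+2\,q^{(0)}_{xy}(v)\,. \]
The linear functions dominated by~$\tr(vZ)_+$ are precisely~$\vartheta\,\tr(vZ)$ with~$0\le\vartheta\le1$. Theorem~\ref{thmJ}~(ii) therefore gives the formula for~$J$ almost everywhere. Where~$Z\ne0$, the value of~$\vartheta$ is determined by~$J$. It is measurable, and it is symmetric because~$J$, $X$ and~$Y$ are anti-symmetric. Where~$Z=0$, and on the exceptional null set, we take~$\vartheta=\chi_{\{\D>0\}}$.
\end{proof}

\section{Examples: Sharpness of the Results} \label{secsharp}
In this section, $d$ denotes the geodesic distance on~$S^1=\R/2\pi\mathbb Z$.

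\subsection{The Correction Term Is Needed}
\begin{Prp} \label{prpkink}
In the compact setting there is a minimizer and a smooth flow leaving~$\L$ invariant for which the derivative in~\eqref{FKlaw} exists and is non-zero. In this example, the conservation law forces~$|\theta|=1$ in~\eqref{jlip} at some pair of atoms of~$\rho$.
\end{Prp}
\begin{proof}
We choose~$\F=S^1$, $\Phi_\tau x=x+\tau$ and
\[ \L(x,y)=1+\cos(x-y)+b(x-y)\qquad\text{with}\qquad b(t):=\big(\cos t-\tfrac12\big)_+\,(1-\cos t)\,. \]
Every probability measure~$\nu$ satisfies~$\Sact(\nu)\ge1+|\int e^{ix}\,d\nu|^2\ge1$. Equality holds for the measure~$\rho$ which gives the weight~$\frac14$ to each of the points~$0$, $\frac\pi3$, $\pi$ and~$\frac{4\pi}3$. Hence~$\rho$ is a minimizer.

Let~$\Omega=\{0\}$. Summed over~$y\in M\setminus\Omega$, the terms~$\cos(\tau-y)$ give~$-\cos\tau$, which is even in~$\tau$. For small~$\tau$, the only non-zero term involving~$b$ is
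\[ b\big(\tau-\tfrac\pi3\big)=\tfrac{\sqrt3}{4}\,\tau_++O(\tau^2)\,. \]
Therefore, the derivative in~\eqref{FKlaw} equals~$\sqrt3/64$.

According to~\eqref{jlip}, $j(0,\pi)=0$ and~$j(0,\frac{4\pi}3)=-\frac{\sqrt3}2$. The conservation law thus forces~$j(0,\frac\pi3)=\frac{\sqrt3}2$. At this pair we have~$D^-=\frac{\sqrt3}2$ and~$D^+=\frac{3\sqrt3}4$, so that~$\theta=-1$.
\end{proof}

\subsection{Lipschitz Continuity Is the Threshold}
One might hope that the condition~$\I_\Omega(\Lambda)<\infty$ in Theorem~\ref{thminf} could be dropped, at least if the Lagrangian has a bounded derivative on~$M\times M$. The next result rules this out, in particular for every H\"older exponent less than one.

\begin{Thm} \label{thmmodulus}
Let~$\omega:(0,\infty)\to(0,\infty)$ be non-decreasing with~$\omega(r)/r\to\infty$ as~$r\searrow0$. Then on~$\F=S^1\times S^1$ there is a non-negative, symmetric, continuous Lagrangian with modulus of continuity~$O(\omega)$, a smooth flow~$\Phi_\tau$ leaving it invariant, and a minimizer~$\rho$ with the following properties. The derivative
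\[ j_0(x,y):=\partial_\tau\L(\Phi_\tau x,y)\big|_{\tau=0} \]
exists for all~$x,y\in M$ and is continuous on~$M\times M$, but~$\I_\Omega(j_0)\ne0$ for some compact~$\Omega\subset M$.
\end{Thm}
\begin{proof}
We write~$x=(p,s)$ and~$y=(p',s')$, and let~$\Phi_\tau(p,s)=(p,s+\tau)$. For~$k\ge1$ we set
\[ p_k=w_k=2^{-k}\,,\qquad\phi_k(p):=\big(1-2^{k+2}\,d(p,p_k)\big)_+\,. \]
The functions~$\phi_k$ have disjoint supports. We choose~$\delta_k>0$ such that~$\omega(r)\ge16^kr$ for~$r\le\delta_k$. We then choose~$\pi=r_0>r_1>\cdots>0$ with
\[ r_{k-1}\le8^{-k}\min\big(1,\omega(\delta_k)\big)\qquad\text{for }k\ge2\,. \]
The non-decreasing functions~$b_k(r):=\min((r-r_k)_+,\,r_{k-1}-r_k)$ satisfy~$\sum_kb_k(r)=r$ on~$[0,\pi]$. We define
\begin{align*}
T_k(x,y)&:=\frac{\phi_k(p)+\phi_k(p')}{w_k}\;b_k\big(2\,d(s,s')\big)+r_{k-1}\Big(\frac{\phi_k(p)}{w_k}-1\Big)\Big(\frac{\phi_k(p')}{w_k}-1\Big)\,,\\
\L(x,y)&:=B+\big(\phi_1(p)-\phi_1(p')\big)\sin(s-s')+2\sum_{k=1}^\infty T_k(x,y)\,.
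\end{align*}
Since~$|T_k|\le2\cdot4^k\,r_{k-1}$, the series converges uniformly, and~$\L\ge0$ if the constant~$B$ is large. Clearly, $\L$ is symmetric and invariant under the flow.

The Lipschitz constant of~$T_k$ is~$O(8^k)$. For~$k\ge2$, we estimate the change of~$T_k$ over a distance~$r$ by the Lipschitz constant if~$r\le\delta_k$, and by the supremum otherwise. In both cases the change is~$O(2^{-k}\omega(r))$. The remaining terms of~$\L$ are Lipschitz continuous. Hence~$\L$ has the modulus of continuity~$O(\omega)$.

Given a probability measure~$\nu$, we set
\[ u_k:=\frac1{w_k}\int\phi_k(p)\,d\nu\,,\qquad V_k:=\iint b_k\big(d(s,s')\big)\,d\nu\,d\nu\le r_{k-1}\,. \]
For every~$t\in S^1$ we have~$d(s,s')\le2\max(d(s,t),d(s',t))$, and thus
\[ V_k\le2\int b_k\big(2\,d(s,t)\big)\,d\nu(p,s)\,. \]
Multiplying by~$\phi_k(p')/w_k$, taking~$t=s'$ and integrating over~$y$, we see that the first summand of~$T_k$ contributes at least~$u_kV_k$ to the action. Therefore,
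\[ \iint T_k\,d\nu\,d\nu\ge u_kV_k+r_{k-1}(u_k-1)^2\ge\big(u_k^2-u_k+1\big)V_k\ge\tfrac34\,V_k\,. \]
The sine term in~$\L$ is bounded in absolute value by~$d(s,s')$, whose integral is~$\sum_kV_k$. We conclude that~$\Sact(\nu)\ge B+\frac12\sum_kV_k\ge B$. Equality holds for the measure~$\rho$ which gives the weight~$w_k$ to the point~$(p_k,0)$. Hence~$\rho$ is a minimizer.

For fixed~$x,y\in M$, at most two indices~$k$ have~$\phi_k(p)+\phi_k(p')\ne0$, and each~$b_k$ vanishes near zero. Hence, for small~$\tau$,
\[ \L(\Phi_\tau x,y)-\L(x,y)=\big(\phi_1(p)-\phi_1(p')\big)\sin\tau\,, \]
so that~$j_0(x,y)=\phi_1(p)-\phi_1(p')$. For~$\Omega=\{(p_1,0)\}$ we obtain~$\I_\Omega(j_0)=w_1(1-w_1)=\frac14$.
\end{proof}

\subsection{The Hypotheses on the Measure and on the Symmetry}
In the differentiable case, \cite{noether} only needs the EL equations and the weak symmetry condition~\eqref{weaksymm}. We finally show that neither of these weakenings is possible in our results.

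Let~$\F=\{1,2\}\times S^1$ and~$\Phi_\tau(i,s)=(i,s+\tau)$. Let~$\rho$ give the weight~$\frac12$ to each of the points~$(1,0)$ and~$(2,0)$, and let~$\Omega=\{(1,0)\}$. Between the two circles we choose
\[ \L\big((1,s),(2,t)\big)=\L\big((2,t),(1,s)\big)=1+\sin(s-t)\,. \]
The Lagrangian is then smooth at the only pair in the surface layer, and the surface layer integral of~$\partial_\tau\L(\Phi_\tau x,y)|_{\tau=0}$ equals~$\frac14$. Thus no conserved current can satisfy~\eqref{jlip}, however~$\L$ is defined on the individual circles.

\begin{Prp} \label{prphyp}
Consider the following two Lipschitz Lagrangians.
\begin{itemize}
\item[(a)] If~$\L((i,s),(i,t))=1+d(s,t)$, then~$\L$ is invariant under the flow, and~$\rho$ satisfies the EL equations.
\item[(b)] If~$\L((i,s),(i,t))=5\,(1+d(s,0)+d(t,0))$, then~$\rho$ is a minimizer, and~\eqref{weaksymm} holds.
\end{itemize}
\end{Prp}
\begin{proof}
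In case~(a), $\ell(i,s)=1+\frac12(d(s,0)\pm\sin s)\ge1$, with equality at~$s=0$.

In case~(b), the condition~\eqref{weaksymm} is immediate. Let~$\nu$ be a probability measure which gives the masses~$m_{1,2}=\frac12\pm e$ to the two circles. Let~$a_i$ be the mean value of~$d(s,0)$ on the $i$th circle (set to zero if~$m_i=0$). Then
\[ \Sact(\nu)\ge3+8e^2+10\,\big(m_1^2\,a_1+m_2^2\,a_2\big)-\tfrac12\min(1,a_1+a_2)\,. \]
If~$|e|\ge\frac14$, then~$8e^2\ge\frac12$. Otherwise~$10\,m_i^2\ge\frac12$ for both~$i$. In both cases, $\Sact(\nu)\ge3=\Sact(\rho)$.
\end{proof}

\section{Outlook: Higher Spin Dimension} \label{secoutlook}
The exact laws of Corollary~\ref{correduced} and Theorem~\ref{thmconstraint} hold in every spin dimension, with no regularity condition on the surface layer. For the infinitesimal law, one question remains open. If~$n\ge2$ and~$M$ is infinite, Theorem~\ref{thmJ} represents the flux by a kernel only on those surface layers on which~$\Lambda$ is integrable. On the others, it gives merely a finitely additive flux. We do not know whether every minimizer of the causal action principle admits an integrable kernel which is conserved for all~$\Omega$ and agrees with the derivative of the Lagrangian wherever this derivative exists. By Theorem~\ref{thmmodulus}, this cannot follow from minimality, symmetry and H\"older continuity alone. A proof would have to use the specific structure of the causal Lagrangian at pairs where an eigenvalue vanishes or where three eigenvalues coincide.

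\end{document}
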